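\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{geometry}

\def\RR{\mathbb R}
\def\eps{\varepsilon}
\def\div{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{(H\arabic{assumption})}

\title{A short proof of the convergence rates in elliptic homogenization beyond the periodic setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanc, Josien and Le Bris obtained convergence rates in $L^2$, $W^{1,q}$ and $W^{1,\infty}$ for the two-scale expansion of an elliptic equation whose coefficient is periodic up to a local defect, or more generally has correctors of algebraic sublinear growth. We give a short proof of their two main theorems. The $L^2$ rate comes from one truncated test function. The $W^{1,q}$ and Lipschitz rates come from one absorption argument, based on the homogenized heat kernel. We use no compactness, excess decay, real-variable lemma or Green function of the oscillating operator. The existence of the corrector for a defect is also reproved.
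\end{abstract}

\tableofcontents

\section{Introduction}

This note revisits the article \cite{BJL} of Blanc, Josien and Le Bris. A local defect in a periodic medium leaves the homogenized equation unchanged, but it modifies the corrector. The modified corrector was constructed by Blanc, Le Bris and Lions \cite{BLL15,BLL18}, and \cite{BJL} measures the accuracy of the resulting two-scale expansion. The proof there rebuilds, for a non-periodic coefficient, much of the theory of \cite{AL87,KLS}.

Our purpose is to reach the same conclusions directly. Apart from standard facts on Sobolev spaces and on the periodic cell problem, we only quote the textbook estimates of Section~\ref{sec:classical}, none of which involves homogenization.

Let $d\geq3$, let $\Omega\subset\RR^d$ be a bounded $C^{2,1}$ domain, and let $0<\eps\leq1$. Given a matrix field $a$, not necessarily symmetric, with homogenized matrix $a^*$, we write $a_\eps=a(\cdot/\eps)$. For $f\in L^2(\Omega)$, we compare the solutions $u^\eps,u^*\in H^1_0(\Omega)$ of
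\begin{equation}\label{eq:problem}
-\div(a_\eps\nabla u^\eps)=f,\qquad -\div(a^*\nabla u^*)=f\qquad\text{in }\Omega.
\end{equation}
Repeated indices are summed. Given correctors $w=(w_1,\dots,w_d)$, which solve $\div(a(e_k+\nabla w_k))=0$ in $\RR^d$, the quantity to be estimated is the remainder
\begin{equation}\label{eq:R}
R^\eps=u^\eps-u^*-\eps\,w_k(\cdot/\eps)\,\partial_ku^*.
\end{equation}

\subsection{The periodic case}

For a periodic coefficient, sharp estimates on $R^\eps$ usually rest on three separate arguments, all presented in \cite{Shen}.

The first is the uniform Lipschitz estimate. Avellaneda and Lin \cite{AL87} proved it by compactness and an induction over scales. The quantitative excess decay of Armstrong and Smart \cite{AS} and of Gloria, Neukamm and Otto \cite{GNO} replaces the compactness, extends beyond periodic media, and is now the standard method; see \cite[Section 2]{NWXZ} for a recent version. The second argument handles right-hand sides in divergence form. It uses Green functions \cite{AL91,KLS} or, for finite exponents, the real-variable method originating in \cite{CP}. The third gives the sharp $L^2$ rate, from the asymptotics of Green functions \cite{KLS} or from a boundary layer estimate followed by duality \cite{Griso,Suslina}.

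\subsection{Periodic backgrounds with a local defect}

Suppose now that
\begin{equation}\label{eq:defect}
\begin{cases}
a=a^{per}+\widetilde a,\quad a^{per}\text{ is periodic},\quad \widetilde a\in L^r(\RR^d)\text{ for some }1\leq r<\infty,\\
a\text{ and }a^{per}\text{ are bounded, uniformly elliptic and uniformly H\"older continuous.}
\end{cases}
\end{equation}
Let $w_k^{per}$ and $a^*$ be the periodic correctors and the homogenized matrix of $a^{per}$. The correctors of \cite{BLL15,BLL18} have the form
\begin{equation}\label{eq:wtilde}
w_k=w_k^{per}+\widetilde w_k,\qquad
-\div(a\nabla\widetilde w_k)=\div\big(\widetilde a(e_k+\nabla w_k^{per})\big),\qquad
\nabla\widetilde w_k\in L^{\max(r,2)}(\RR^d).
\end{equation}
The first result is \cite[Theorem 1.1]{BJL}.

\begin{theorem}[\textbf{Local defects}]\label{th:defect}
Assume \eqref{eq:defect} with $r\neq d$, and set $\nu=\min(1,d/r)$. Then \eqref{eq:wtilde} has a solution. For any such solution and any $\Omega_1\subset\subset\Omega$, the following hold with constants independent of $f$ and $\eps$.
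\begin{enumerate}
\item $R^\eps\in H^1(\Omega)$ and
\[
\|R^\eps\|_{L^2(\Omega)}+\|\nabla R^\eps\|_{L^2(\Omega_1)}\leq C\eps^\nu\|f\|_{L^2(\Omega)}.
\]
\item For $2\leq q<\infty$ and $f\in L^q(\Omega)$, we have $R^\eps\in W^{1,q}(\Omega)$ and
\[
\|\nabla R^\eps\|_{L^q(\Omega_1)}\leq C\eps^\nu\|f\|_{L^q(\Omega)}.
\]
\item For $0<\beta<1$ and $f\in C^{0,\beta}(\overline\Omega)$, we have $R^\eps\in W^{1,\infty}(\Omega)$ and
\[
\|\nabla R^\eps\|_{L^\infty(\Omega_1)}\leq C\eps^\nu\ln(2+\eps^{-1})\|f\|_{C^{0,\beta}(\Omega)}.
\]
\end{enumerate}
\end{theorem}

\subsection{The abstract setting}

Only three properties of the coefficient matter. For a matrix field $\sigma$, we write $(\div\sigma)^j=\partial_i\sigma^{ij}$.

\begin{assumption}\label{H1}
The field $a$ is bounded, uniformly elliptic and uniformly H\"older continuous on $\RR^d$.
\end{assumption}

\begin{assumption}\label{H2}
There are a constant elliptic matrix $a^*$, functions $w_k\in H^1_{\rm loc}(\RR^d)$ and skew-symmetric matrix fields $\sigma_k\in H^1_{\rm loc}(\RR^d)$ such that
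\[
M_k:=a^*e_k-a(e_k+\nabla w_k)=\div\sigma_k,\qquad 1\leq k\leq d.
\]
\end{assumption}

\begin{assumption}\label{H3}
For all $x,y\in\RR^d$,
\[
|w(x)-w(y)|+|\sigma(x)-\sigma(y)|\leq C(1+|x-y|)^{1-\nu}.
\]
\end{assumption}

The potential $\sigma$ is called $B$ in \cite{BJL}. We check in Section~\ref{sec:remarks} that Assumptions (A1)--(A8) of that paper imply \ref{H1}--\ref{H3}. The next statement therefore contains \cite[Theorem 1.4]{BJL}.

\begin{theorem}[\textbf{Abstract setting}]\label{th:general}
Assume that $a$ and $a^T$ satisfy \ref{H1}--\ref{H3} for some $0<\nu\leq1$. Then conclusions 1, 2 and 3 of Theorem~\ref{th:defect} hold with this value of $\nu$.
\end{theorem}

Two observations replace the three arguments recalled above.

First, on $\partial\Omega$ the remainder oscillates, but it is dominated by $C\eps^\nu|\nabla u^*|$, whose $H^1$ norm is of order $\eps^\nu$. Truncating $R^\eps$ at this variable level gives the $L^2$ rate by an energy estimate.

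Second, let $v$ solve $-\div(a\nabla v)=\div h$ in $\RR^d$. We split $v$ at the length $\sqrt\rho$ by means of the homogenized heat kernel, and we measure $\nabla v$ in a norm that is $L^2$ below the length $\rho$ and $L^q$ above it. Caccioppoli's inequality bounds the high frequencies by the low ones, up to $\rho^{-1/2}$ times the norm of $\nabla v$. The low frequencies are given by a constant-coefficient singular integral, up to $\rho^{-\nu/2}$ times the same norm. For one large $\rho$ both errors are absorbed, for all $q\in[2,\infty]$ at once. The logarithm in the theorem is that of a truncated singular integral on $L^\infty$.

\medskip

The closest earlier argument is that of Josien and Otto \cite{JO}. The idea of avoiding large-scale regularity by separating frequencies and absorbing the homogenization error is theirs. They prove annealed Calder\'on--Zygmund estimates in $\RR^d$, for finite exponents, using a family of massive operators and an interpolation argument. We need neither, and we also cover $q=\infty$.

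Several other ingredients are borrowed. Lemma~\ref{lm:flux} is the identity for the homogenization commutator \cite{DGO}, \cite[Section 2.1]{JO}, which goes back to Tartar's oscillating test functions. Bounding the gradient of a solution by its spatial averages through Caccioppoli's inequality is a known device \cite{BGO,AKM,JO}. Heat kernel averages are used systematically in \cite{AKM}, and the mixed norms appear in \cite{GNO}. The truncation is an energy version of the classical use of the maximum principle for smooth $u^*$ \cite{BLP}. What we believe to be new is this derivation of the sharp $L^2$ rate for $f\in L^2$, and the single absorption that gives both gradient estimates.

\begin{remark}
The boundary H\"older estimates and Green function estimates of \cite{BJL} have their own interest, and some of them hold without any rate $\nu$. We bypass these intermediate results and do not reprove them.
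\end{remark}

Section~\ref{sec:prelim} collects the classical estimates and two identities. The absorption argument is in Section~\ref{sec:whole}. Section~\ref{sec:domain} contains the truncation and a routine localization. In Section~\ref{sec:proof} we deduce Theorem~\ref{th:general}, then Theorem~\ref{th:defect}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical estimates}\label{sec:classical}

Let $a$ satisfy \ref{H1}. Solutions are weak $H^1$ solutions, and constants do not depend on the center $x$.

\begin{enumerate}
\item[(E1)] \emph{Caccioppoli's inequality.} If $-\div(a\nabla v)=\div h$ in $B(x,2\rho)$, then
\[
\|\nabla v\|_{L^2(B(x,\rho))}\leq C\big(\rho^{-1}\|v\|_{L^2(B(x,2\rho))}+\|h\|_{L^2(B(x,2\rho))}\big).
\]
The constant depends only on $d$ and on the ellipticity and size of $a$, so it also serves for $a_\eps$.

\item[(E2)] \emph{$W^{1,q}$ estimate at unit scale} \cite[Theorem 7.2]{GM}. If $-\div(a\nabla v)=\div h$ in $B(x,2)$ and $2\leq q<\infty$, then
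\[
\|\nabla v\|_{L^q(B(x,1))}\leq C_q\big(\|\nabla v\|_{L^2(B(x,2))}+\|h\|_{L^q(B(x,2))}\big).
\]

\item[(E3)] \emph{Schauder estimate at a fixed scale $s$} \cite[Theorems 8.17 and 8.32]{GT}. If $-\div(a\nabla v)=g$ in $B(x,2s)$, then
\[
\|\nabla v\|_{L^\infty(B(x,s))}\leq C_s\big(\|\nabla v\|_{L^2(B(x,2s))}+\|g\|_{L^\infty(B(x,2s))}\big).
\]

\item[(E4)] \emph{Constant coefficients.} Let $1<q<\infty$. For a constant elliptic matrix $\bar a$, the Fourier multipliers $\xi_i\xi_j/(\bar a\xi\cdot\xi)$ are bounded on $L^q(\RR^d)$ \cite[Chapter IV]{Stein}. Moreover, by \cite[Theorems 6.6, 6.14, 9.15 and Lemma 9.17]{GT},
\[
\|u^*\|_{W^{2,q}(\Omega)}\leq C\|f\|_{L^q(\Omega)},\qquad
\|u^*\|_{W^{2,\infty}(\Omega)}\leq C\|f\|_{C^{0,\beta}(\Omega)}.
\]

\item[(E5)] \emph{Regularity for fixed $\eps$.} If $f\in L^q(\Omega)$ with $2\leq q\leq\infty$, then $u^\eps\in W^{1,q}(\Omega)$. The case $q=\infty$ follows from \cite[Theorems 8.33 and 8.34]{GT}, and the others by interpolation with $q=2$.
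\end{enumerate}

\subsection{Remarks on the assumptions}\label{sec:remarks}

\paragraph{The gradient of the corrector.}
Assumptions \ref{H1}--\ref{H3} imply
\begin{equation}\label{eq:gradw}
\nabla w_k\in L^\infty(\RR^d),\qquad\text{and hence}\qquad \div\sigma_k\in L^\infty(\RR^d).
\end{equation}
Indeed, $\div\div\sigma_k=0$ by skew-symmetry. Thus $v(y)=y_k-x_k+w_k(y)-w_k(x)$ solves $\div(a\nabla v)=0$. It is bounded on $B(x,4)$ uniformly in $x$, and we apply (E1), then (E3).

\paragraph{Comparison with the assumptions of \cite{BJL}.}
Their (A1)--(A2) are \ref{H1}. Their (A3)--(A4) provide correctors with uniformly locally square integrable gradients. By (A6), the averages of $M_k$ over large cubes tend to zero, where $a^*$ is the homogenized matrix, which is elliptic. Finally, (A7)--(A8) provide an $H^1_{\rm loc}$ solution of
\begin{equation}\label{eq:poisson}
-\Delta\sigma_k^{ij}=\partial_jM_k^i-\partial_iM_k^j,
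\end{equation}
and give \ref{H3} for $|x-y|\geq1$. Passing through a third point removes this restriction.

To obtain \ref{H2}, replace $\sigma_k$ by its skew-symmetric part, which still solves \eqref{eq:poisson}. As $\div M_k=0$, the field $\div\sigma_k-M_k$ is harmonic. By \ref{H3} and the divergence theorem, its averages over unit balls are bounded and its averages over large cubes tend to zero. It therefore vanishes, by the mean value property and Liouville's theorem.

\subsection{Equations satisfied by the remainder and by the flux}

For a function $g$ and a skew-symmetric field $\sigma$, both in $H^1_{\rm loc}$, we have
\begin{equation}\label{eq:skew}
\div(g\,\div\sigma)=\nabla g\cdot\div\sigma=\div(\sigma\nabla g).
\end{equation}
This is immediate for smooth fields, and follows in general by density.

\begin{lemma}\label{lm:R}
Assume \ref{H1}--\ref{H3}. Then $R^\eps\in H^1(\Omega)$ solves $-\div(a_\eps\nabla R^\eps)=\div H^\eps$ in $\Omega$, with
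\[
H^\eps=\eps\,(w_ka-\sigma_k)(\cdot/\eps)\,\nabla\partial_ku^*.
\]
Moreover, in $\Omega$,
\begin{equation}\label{eq:H}
\eps|w(\cdot/\eps)|\leq C_0\eps^\nu,\qquad |H^\eps|\leq C\eps^\nu|D^2u^*|.
\end{equation}
\end{lemma}

\begin{proof}
This is the classical computation of \cite{JKO}, also used in \cite{BJL}. We have $R^\eps\in H^1(\Omega)$ by (E4) and \eqref{eq:gradw}. By \ref{H2},
\[
a_\eps\nabla R^\eps=(a_\eps\nabla u^\eps-a^*\nabla u^*)+\partial_ku^*\,\div\big(\eps\sigma_k(\cdot/\eps)\big)-\eps w_k(\cdot/\eps)\,a_\eps\nabla\partial_ku^*.
\]
Take the divergence and use \eqref{eq:problem} and \eqref{eq:skew}. The bounds \eqref{eq:H} follow from \ref{H3} with $y=0$.
\end{proof}

When $a^T$ satisfies \ref{H2}, we denote the corresponding objects by $\bar a^T$, $w'_k$ and $\sigma'_k$, so that
\begin{equation}\label{eq:adjoint}
a^T(e_k+\nabla w'_k)=\bar a^Te_k-\div\sigma'_k.
\end{equation}
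We shall not need the fact that $\bar a=a^*$.

\begin{lemma}\label{lm:flux}
Assume that $a^T$ satisfies \ref{H1}--\ref{H3}. Let $\nabla v,h\in L^2(\RR^d)$ be such that $J=a\nabla v+h$ is divergence-free. Then
\begin{equation}\label{eq:flux}
J=\bar a\nabla v+\bar h-E,
\end{equation}
where $|\bar h|\leq C|h|$, $E\in L^2(\RR^d)$ and, for every fixed $x\in\RR^d$,
\begin{equation}\label{eq:E}
E_k=\div\Big[\big(w'_k-w'_k(x)\big)J+\big(\sigma'_k-\sigma'_k(x)\big)\nabla v\Big].
\end{equation}
\end{lemma}

\begin{proof}
Set $\bar h_k=h\cdot(e_k+\nabla w'_k)$ and $E_k=\nabla w'_k\cdot J+\nabla v\cdot\div\sigma'_k$. By \eqref{eq:adjoint},
\[
J\cdot(e_k+\nabla w'_k)=\nabla v\cdot(\bar a^Te_k-\div\sigma'_k)+\bar h_k,
\]
which is \eqref{eq:flux}. The bounds come from \eqref{eq:gradw} for $a^T$. Formula \eqref{eq:E} follows from $\div J=0$ and \eqref{eq:skew}.
\end{proof}

\section{Estimates in the whole space}\label{sec:whole}

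In this section, $L^q$ stands for $L^q(\RR^d)$. For $2\leq q\leq\infty$ and $\rho>0$, set
\[
\|g\|_{q,\rho}=\bigg\|\,x\mapsto\Big(\fint_{B(x,\rho)}|g|^2\Big)^{1/2}\bigg\|_{L^q}.
\]
We prove the following uniform estimates.

\begin{proposition}\label{pr:whole}
Assume that $a^T$ satisfies \ref{H1}--\ref{H3} with $0<\nu\leq1$. Let $\nabla v,h\in L^2$ satisfy $-\div(a_\eps\nabla v)=\div h$ in $\RR^d$. Then, with constants independent of $\eps$, $v$ and $h$,
\begin{align}
\|\nabla v\|_{L^q}&\leq C_q\|h\|_{L^q}\qquad(2\leq q<\infty),\label{eq:wholeq}\\
\|\nabla v\|_{\infty,\eps}&\leq C\ln(2+\eps^{-1})\|h\|_{L^\infty}+C\|h\|_{L^2}.\label{eq:wholeinf}
\end{align}
\end{proposition}

The norm $\|\cdot\|_{q,\rho}$ is monotone in $|g|$ and translation invariant. Minkowski's integral inequality thus gives
\begin{equation}\label{eq:mink}
\|k*g\|_{q,\rho}\leq\|k\|_{L^1}\|g\|_{q,\rho},\qquad
\|v-v(\cdot-y)\|_{q,\rho}\leq|y|\,\|\nabla v\|_{q,\rho}.
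\end{equation}
By Jensen's inequality, and by covering $B(0,2\rho)$ with a fixed number of balls of radius $\rho$,
\begin{equation}\label{eq:jensen}
\|g\|_{q,\rho}\leq\|g\|_{L^q},\qquad\|g\|_{q,2\rho}\leq C(d)\|g\|_{q,\rho}.
\end{equation}
Finally, $\|g\|_{q,\rho}$ is \emph{finite} whenever $g\in L^2$, since the local quadratic mean of $g$ is then in $L^2\cap L^\infty$.

Let $\Gamma_t(x)=t^{-d/2}\Gamma_1(x/\sqrt t)$ be the Gaussian probability density with Fourier transform $e^{-t\bar a\xi\cdot\xi}$. It solves $\partial_t\Gamma_t=\div(\bar a\nabla\Gamma_t)$.

In the next two lemmas, $v$ and $h$ are as in Proposition~\ref{pr:whole} with $\eps=1$. We subtract a constant from $v$ so that $v\in L^{2d/(d-2)}$. The constants depend neither on $\rho\geq1$ nor on $q\in[2,\infty]$.

\subsection{High frequencies}

\begin{lemma}\label{lm:high}
We have
\[
\|\nabla v\|_{q,\rho}\leq C\big(\|\Gamma_\rho*\nabla v\|_{q,\rho}+\|h\|_{L^q}+\rho^{-1/2}\|\nabla v\|_{q,\rho}\big).
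\]
\end{lemma}

\begin{proof}
The function $z=v-\Gamma_\rho*v$ solves $-\div(a\nabla z)=\div\big(h+a(\Gamma_\rho*\nabla v)\big)$. Apply (E1) on $B(x,2\rho)$, take the $L^q$ norm in $x$, and use \eqref{eq:jensen}:
\[
\|\nabla z\|_{q,\rho}\leq C\big(\rho^{-1}\|z\|_{q,\rho}+\|h\|_{L^q}+\|\Gamma_\rho*\nabla v\|_{q,\rho}\big).
\]
By \eqref{eq:mink},
\[
\|z\|_{q,\rho}\leq\|\nabla v\|_{q,\rho}\int_{\RR^d}|y|\,\Gamma_\rho(y)\,dy=C\sqrt\rho\,\|\nabla v\|_{q,\rho}.
\]
The lemma follows, since $\nabla v=\nabla z+\Gamma_\rho*\nabla v$.
\end{proof}

\subsection{Low frequencies}

For a vector field $g\in L^2$, we write $(D^2\Gamma_t*g)_i=\partial_i\partial_k\Gamma_t*g_k$. By H\"older's inequality and scaling,
\begin{equation}\label{eq:heat}
\|D^2\Gamma_t*g\|_{L^\infty}\leq C\min\big(t^{-1}\|g\|_{L^\infty},\ t^{-1-d/4}\|g\|_{L^2}\big).
\end{equation}
In particular, the following integral converges absolutely at every point:
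\[
K_\rho g=\int_\rho^\infty D^2\Gamma_t*g\;dt.
\]

\begin{lemma}\label{lm:low}
With $\bar h$ given by Lemma~\ref{lm:flux}, we have
\[
\|\Gamma_\rho*\nabla v-K_\rho\bar h\|_{q,\rho}\leq C\rho^{-\nu/2}\big(\|\nabla v\|_{q,\rho}+\|h\|_{L^q}\big).
\]
\end{lemma}

\begin{proof}
Since $\div J=0$, we have $D^2\Gamma_t*J=0$. The heat equation and \eqref{eq:flux} then give
\[
\partial_t(\Gamma_t*\nabla v)=D^2\Gamma_t*(\bar a\nabla v)=D^2\Gamma_t*(E-\bar h).
\]
As $\nabla v\in L^2$, the function $\Gamma_t*\nabla v$ tends uniformly to zero when $t\to\infty$. Therefore
\begin{equation}\label{eq:duhamel}
\Gamma_\rho*\nabla v-K_\rho\bar h=-\int_\rho^\infty D^2\Gamma_t*E\;dt.
\end{equation}
To evaluate $D^2\Gamma_t*E$ at a point $x$, we use \eqref{eq:E} with that same $x$ and integrate by parts. By \ref{H3} for $a^T$, this yields the pointwise bound
\[
|D^2\Gamma_t*E|\leq C\,k_t*\big(|\nabla v|+|h|\big),\qquad k_t(y)=(1+|y|)^{1-\nu}|D^3\Gamma_t(y)|.
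\]
For $t\geq1$, scaling gives $\|k_t\|_{L^1}\leq Ct^{(1-\nu)/2}t^{-3/2}=Ct^{-1-\nu/2}$. Hence $\int_\rho^\infty\|k_t\|_{L^1}dt\leq C\rho^{-\nu/2}$, and we conclude by applying \eqref{eq:mink} and \eqref{eq:jensen} to \eqref{eq:duhamel}.
\end{proof}

\subsection{Absorption}

\begin{proof}[Proof of Proposition~\ref{pr:whole}]
Let first $\eps=1$ and $2\leq q\leq\infty$. The two lemmas give
\[
\|\nabla v\|_{q,\rho}\leq C\big(\|K_\rho\bar h\|_{L^q}+\|h\|_{L^q}\big)+C\rho^{-\nu/2}\|\nabla v\|_{q,\rho}.
\]
We fix $\rho\geq2$ with $C\rho^{-\nu/2}\leq1/2$ and absorb the last term, which is finite. For $s\in\{1,2\}$, we obtain
\begin{equation}\label{eq:key}
\|\nabla v\|_{q,s}\leq\rho^{d/2}\|\nabla v\|_{q,\rho}\leq C\big(\|K_\rho\bar h\|_{L^q}+\|h\|_{L^q}\big).
\end{equation}

Suppose $q<\infty$. The symbol of $K_\rho$ is $-e^{-\rho\bar a\xi\cdot\xi}\,\xi\otimes\xi/(\bar a\xi\cdot\xi)$, so $K_\rho$ is a matrix of multipliers as in (E4), followed by convolution with $\Gamma_\rho$. Thus $\|\nabla v\|_{q,2}\leq C_q\|h\|_{L^q}$. Raising (E2) to the power $q$ and integrating over $x\in\RR^d$ gives \eqref{eq:wholeq}.

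Suppose $q=\infty$, and let $L\geq2$. We use the first bound of \eqref{eq:heat} for $1\leq t\leq L^2$ and the second for $t\geq L^2$. Then \eqref{eq:key} becomes
\begin{equation}\label{eq:L}
\|\nabla v\|_{\infty,1}\leq C\ln L\,\|h\|_{L^\infty}+CL^{-d/2}\|h\|_{L^2}.
\end{equation}

For general $\eps$, apply these results to $\eps^{-1}v(\eps\,\cdot)$ and $h(\eps\,\cdot)$. Estimate \eqref{eq:wholeq} is scale invariant. Since $\|h(\eps\,\cdot)\|_{L^2}=\eps^{-d/2}\|h\|_{L^2}$, estimate \eqref{eq:L} with $L=2+\eps^{-1}$ gives \eqref{eq:wholeinf}.
\end{proof}

\section{Estimates in a bounded domain}\label{sec:domain}

Throughout this section, $h\in L^2(\Omega)$ and $v\in H^1(\Omega)$ satisfy
\begin{equation}\label{eq:v}
-\div(a_\eps\nabla v)=\div h\quad\text{in }\Omega.
\end{equation}
The constants are independent of $\eps$, $v$ and $h$.

\subsection{$L^2$ estimate}

\begin{lemma}\label{lm:trunc}
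Assume that $a$ is bounded and uniformly elliptic. If $m\in H^1(\Omega)$ and $|v|\leq m$ on $\partial\Omega$, then
\[
\|v\|_{L^2(\Omega)}\leq C\big(\|h\|_{L^2(\Omega)}+\|m\|_{H^1(\Omega)}\big).
\]
\end{lemma}

\begin{proof}
The functions $z_\pm=\max(\pm v-m,0)$ belong to $H^1_0(\Omega)$, and $\nabla z_\pm=\pm\nabla v-\nabla m$ almost everywhere on $\{\nabla z_\pm\neq0\}$. Testing \eqref{eq:v} with $z_\pm$ gives
\[
\int_\Omega a_\eps\nabla z_\pm\cdot\nabla z_\pm=-\int_\Omega(\pm h+a_\eps\nabla m)\cdot\nabla z_\pm.
\]
Hence $\|\nabla z_\pm\|_{L^2(\Omega)}\leq C(\|h\|_{L^2(\Omega)}+\|\nabla m\|_{L^2(\Omega)})$. We conclude with Poincar\'e's inequality and $|v|\leq m+z_++z_-$.
\end{proof}

\subsection{Interior gradient estimates}

\begin{corollary}\label{cor:int}
Assume that $a^T$ satisfies \ref{H1}--\ref{H3} with $0<\nu\leq1$, and set $\Lambda_q=\|v\|_{L^2(\Omega)}+\|h\|_{L^q(\Omega)}$. For every open set $U\subset\subset\Omega$,
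\begin{align}
\|v\|_{W^{1,q}(U)}&\leq C\Lambda_q\qquad(2\leq q<\infty),\label{eq:intq}\\
\|\mathbf 1_U\nabla v\|_{\infty,\eps}&\leq C\ln(2+\eps^{-1})\,\Lambda_\infty.\label{eq:intinf}
\end{align}
\end{corollary}

\begin{proof}
For $q=2$, \eqref{eq:intq} follows from (E1). Assume that it holds for some exponent $p\in[2,\infty)$ and all $U$. Let $q\in(p,\infty]$ satisfy $1/p-1/q<1/d$. It suffices to prove the estimate for this $q$, since every exponent is reached in finitely many such steps.

Take $\eta\in C_c^\infty(\Omega)$ equal to $1$ on $U$. In $\RR^d$,
\[
-\div\big(a_\eps\nabla(\eta v)\big)=\div(\eta h-v\,a_\eps\nabla\eta)+g,\qquad g=-\nabla\eta\cdot(a_\eps\nabla v+h).
\]
The estimate for $p$ and the Sobolev embedding give
\[
\|g\|_{L^p}+\|\eta v\|_{L^q}+\|v\nabla\eta\|_{L^q}\leq C\Lambda_p\leq C\Lambda_q.
\]
Write $g=\div F$, where $F$ is the gradient of the Newtonian potential of $g$, so that $|F|\leq C|x|^{1-d}*|g|$. On the unit ball, the kernel $|x|^{1-d}$ is in $L^s$ for all $1\leq s<d/(d-1)$. Outside the unit ball it is in $L^2\cap L^\infty$, because $d\geq3$. As $g$ is supported in $\Omega$, Young's inequality gives $\|F\|_{L^q}+\|F\|_{L^2}\leq C\|g\|_{L^p}$.

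The field $\eta h-v\,a_\eps\nabla\eta+F$ is thus bounded by $C\Lambda_q$ in both $L^2(\RR^d)$ and $L^q(\RR^d)$. Proposition~\ref{pr:whole}, applied to $\eta v$, gives \eqref{eq:intq} if $q<\infty$ and \eqref{eq:intinf} if $q=\infty$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{th:general}}

That $R^\eps$ belongs to the stated spaces follows from (E4), (E5) and \eqref{eq:gradw}. By Lemma~\ref{lm:R}, the results of Section~\ref{sec:domain} apply to $v=R^\eps$ and $h=H^\eps$.

\medskip
\noindent\underline{Step 1: $L^2$ and $W^{1,q}$ estimates.}
Let $m=C_0\eps^\nu|\nabla u^*|$. Then $m\in H^1(\Omega)$ and $|\nabla m|\leq C_0\eps^\nu|D^2u^*|$. Since $u^\eps=u^*=0$ on $\partial\Omega$, \eqref{eq:H} shows that $|R^\eps|\leq m$ there. Lemma~\ref{lm:trunc}, \eqref{eq:H} and (E4) give
\[
\|R^\eps\|_{L^2(\Omega)}\leq C\eps^\nu\|u^*\|_{H^2(\Omega)}\leq C\eps^\nu\|f\|_{L^2(\Omega)}.
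\]
Using \eqref{eq:H} and (E4) again, we get $\Lambda_q\leq C\eps^\nu\|f\|_{L^q(\Omega)}$ for $2\leq q<\infty$, and $\Lambda_\infty\leq C\eps^\nu\|f\|_{C^{0,\beta}(\Omega)}$. Conclusions 1 and 2 now follow from \eqref{eq:intq}.

\medskip
\noindent\underline{Step 2: Lipschitz estimate.}
It remains to turn the averages in \eqref{eq:intinf} into pointwise values. Fix $\Omega_1\subset\subset U\subset\subset\Omega$ and $0<s\leq1/2$ with $2s<\operatorname{dist}(\Omega_1,\partial U)$. For $x_0\in\Omega_1$, the ball $D=B(x_0,2s\eps)$ lies in $U\cap B(x_0,\eps)$. The function
\[
z(x)=u^\eps(x)-\partial_ku^*(x_0)\big(x_k+\eps w_k(x/\eps)\big)
\]
solves $-\div(a_\eps\nabla z)=f$. After rescaling, (E3) reads
\[
\|\nabla z\|_{L^\infty(B(x_0,s\eps))}\leq C\Big(\fint_D|\nabla z|^2\Big)^{1/2}+C\eps\|f\|_{L^\infty(\Omega)}.
\]
By \eqref{eq:gradw} and \eqref{eq:H}, the difference
\[
\nabla z-\nabla R^\eps=\big(\partial_ku^*-\partial_ku^*(x_0)\big)\big(e_k+(\nabla w_k)(\cdot/\eps)\big)+\eps w_k(\cdot/\eps)\nabla\partial_ku^*
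\]
is bounded on $D$ by $C\eps^\nu\|D^2u^*\|_{L^\infty(\Omega)}$. Therefore
\[
\|\nabla R^\eps\|_{L^\infty(B(x_0,s\eps))}\leq C\|\mathbf 1_U\nabla R^\eps\|_{\infty,\eps}+C\eps^\nu\|f\|_{C^{0,\beta}(\Omega)}.
\]
Conclusion 3 follows from \eqref{eq:intinf} and the bound on $\Lambda_\infty$.\qed

\subsection{Application to local defects: proof of Theorem~\ref{th:defect}}

Assume \eqref{eq:defect} with $r\neq d$. As $\widetilde a$ is bounded and $d\geq3$, replacing $r$ by $\max(r,2)$ preserves these assumptions and the value of $\nu$. We thus suppose $r\geq2$.

The background $a^{per}$ satisfies \ref{H1}--\ref{H3} with exponent $1$. Indeed, the periodic function $w^{per}$ is Lipschitz by (E3). The field $M_k^{per}=a^*e_k-a^{per}(e_k+\nabla w_k^{per})$ is bounded, periodic, divergence-free and of mean zero. Let $\sigma_k^{per}$ be the corresponding periodic solution of \eqref{eq:poisson} with mean zero. Fourier series show that it is skew-symmetric with divergence $M_k^{per}$. It is bounded, by (E2) for the Laplacian and the Sobolev embedding. The same holds for $(a^{per})^T$, so Proposition~\ref{pr:whole} applies to $a^{per}$.

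\begin{lemma}\label{lm:exist}
Problem \eqref{eq:wtilde} has a solution, and every solution satisfies $\nabla\widetilde w_k\in L^r\cap L^\infty(\RR^d)$.
\end{lemma}

\begin{proof}
As in \cite{BLL18}, we perturb the periodic estimate and use the decay of $\widetilde a$. One application of the Lax--Milgram lemma replaces the continuation and concentration-compactness arguments of that paper.

For $h\in L^2$, let $Th\in L^2$ be the gradient of the Lax--Milgram solution of $-\div(a^{per}\nabla v)=\div h$ in $\RR^d$. By \eqref{eq:wholeq}, $T$ extends from $L^2\cap L^r$ to a bounded operator on $L^r$. By density, $Th$ is still the gradient of a solution.

The field $\widetilde a$ is uniformly continuous and in $L^r$, so it tends to zero at infinity. Write $\widetilde a=b+c$, with $b$ bounded and compactly supported, and $\|c\|_{L^\infty}\|T\|_{L^r\to L^r}<1$. Let $h=\widetilde a(e_k+\nabla w_k^{per})\in L^r$. The contraction $G\mapsto T(h+cG)$ has a fixed point $\nabla v\in L^r$, and
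\[
-\div\big((a-b)\nabla v\big)=\div h.
\]
Since $b\nabla v\in L^2$, there is $z$ with $\nabla z\in L^2$ and $-\div(a\nabla z)=\div(b\nabla v)$. Then $\widetilde w_k=v+z$ solves the equation in \eqref{eq:wtilde}, with $\nabla\widetilde w_k\in L^r+L^2$.

For any solution with gradient in $L^r+L^2$, estimate (E3) applied to $x_k+w_k$ shows that $\nabla\widetilde w_k$ is bounded. A bounded function in $L^r+L^2$ belongs to $L^r$, because $r\geq2$.
\end{proof}

\begin{proposition}\label{pr:defect}
With any solution of \eqref{eq:wtilde}, the coefficient $a$ satisfies \ref{H1}--\ref{H3} for $\nu=\min(1,d/r)$.
\end{proposition}

\begin{proof}
We have $M_k=M_k^{per}+\widetilde M_k$, where
\[
\widetilde M_k=-\widetilde a(e_k+\nabla w_k^{per})-a\nabla\widetilde w_k\in L^r\cap L^\infty
\]
is divergence-free. Let $P_{li}$ be the Fourier multiplier $\xi_l\xi_i/|\xi|^2$. We define a skew-symmetric field $\widetilde\sigma_k$ by
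\[
\partial_l\widetilde\sigma_k^{ij}=P_{li}\widetilde M_k^j-P_{lj}\widetilde M_k^i,
\]
which is possible because the right-hand side is curl-free in the index $l$. Since $P_{ii}$ is the identity and $P_{ij}\widetilde M_k^i=0$, we get $\div\widetilde\sigma_k=\widetilde M_k$. Thus \ref{H2} holds with $\sigma=\sigma^{per}+\widetilde\sigma$.

Let $g$ be a component of $\widetilde w$ or $\widetilde\sigma$. By Lemma~\ref{lm:exist} and (E4), $\nabla g\in L^q(\RR^d)$ for all $r\leq q<\infty$. If $r>d$, Morrey's inequality gives $|g(x)-g(y)|\leq C|x-y|^{1-d/r}$. If $r<d$, then $g\in L^{dr/(d-r)}(\RR^d)$ up to a constant, so its averages over unit balls are bounded. So are its oscillations on these balls, by Morrey's inequality with $q=2d$. Hence $g$ is bounded. As $w^{per}$ and $\sigma^{per}$ are bounded, \ref{H3} holds in both cases.
\end{proof}

The coefficient $a^T$ also has the form \eqref{eq:defect}, so Lemma~\ref{lm:exist} and Proposition~\ref{pr:defect} apply to it. Theorem~\ref{th:defect} now follows from Theorem~\ref{th:general}.\qed

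\end{document}
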